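\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bG}{\mathbf G}
\newcommand{\bJ}{\mathbf J}
\newcommand{\brG}{\breve G}
\newcommand{\tW}{\tilde W}
\newcommand{\tS}{\tilde{\mathbb S}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\CB}{\mathcal B}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\umu}{\underline\mu}
\newcommand{\cw}{\omega^\vee}
\newcommand{\eps}{\varepsilon}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\fin}{\mathrm{fin}}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\supp}{supp}
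\DeclareMathOperator{\inv}{inv}

\begin{document}

\title{Extremal cases of Rapoport-Zink spaces: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\"ortz, He and Rapoport classified the basic Rapoport-Zink spaces whose reduced scheme has dimension zero, has the largest possible dimension, or is equi-dimensional of that dimension. We give a short proof of this classification in its full generality. It rests on Lang's theorem, applied to one Schubert cell at a time, and on counting elements of the Weyl orbit of $\mu$. We use neither the EKOR stratification nor the theory of fully Hodge-Newton decomposable pairs.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a connected reductive group $\bG$ over a nonarchimedean local field $F$ and a geometric conjugacy class $\mu$ of cocharacters of $\bG$. To a class $[b]\in B(\bG,\mu)$ and an $F$-rational parahoric level $K$, with parahoric subgroup $P_K\subset\brG=\bG(\breve F)$, one attaches
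\[
X(\mu,b)_K=\{gP_K\in\brG/P_K\mid g^{-1}b\sigma(g)\in P_K\Adm(\mu)P_K\}.
\]
This closed subscheme of the partial affine flag variety is the group-theoretic model for the reduced scheme of a Rapoport-Zink space. Its dimension lies between $0$ and $\langle\mu,2\rho\rangle$. G\"ortz, He and Rapoport \cite{GHR} determined when the two extremes occur, and our purpose is to give a simpler proof of their classification.

\emph{We assume throughout that $\bG$ is quasi-simple over $F$ and that $\mu$ is non-central.} Thus $\bG_\ad=\Res_{\tilde F/F}\tilde\bG$ with $\tilde\bG$ absolutely simple, and $\mu_\ad=(\mu_\varphi)$ is indexed by the $F$-embeddings $\varphi\colon\tilde F\to\overline F$. We write $\omega(\varphi)$ for the tuple with entry $\omega$ at $\varphi$ and $0$ elsewhere. All lists are meant up to isomorphism. We begin with the lower extreme.

\begin{theorem}[{\cite[Thm.~1.1]{GHR}}]\label{A}
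For basic $b$ and any level $K$, we have $\dim X(\mu,b)_K=0$ if and only if $(\tilde\bG,\mu_\ad)=(\PGL_n,\cw_1(\varphi_0))$ for some $n$ and $\varphi_0$.
\end{theorem}

This is the extended Lubin-Tate case. The theorem has a relative version.

\begin{theorem}[{\cite[Thm.~1.2]{GHR}}]\label{B}
Let $b$ be basic and let $K\subsetneq K'$ be two levels. Outside the extended Lubin-Tate case, the map $X(\mu,b)_K\to X(\mu,b)_{K'}$ has finite fibers if and only if the following hold:
\begin{itemize}
\item $\tilde\bG$ is the adjoint unitary group of a split hermitian space of dimension $n\ge3$ for the unramified quadratic extension of $\tilde F$, and $\mu_\ad=\cw_1(\varphi_0)$;
\item $K'_1\setminus K_1\subset\{s_0,s_{n/2}\}$, and $s_{j+1}\notin K_1$ whenever $s_j\in K_1'\setminus K_1$.
\end{itemize}
\end{theorem}

Here $K_1$ and $K_1'$ are the parts of $K$ and $K'$ in one component $\tilde A_{n-1}$ of the affine Dynkin diagram, labeled so that the Frobenius of $\tilde\bG$ acts by $s_j\mapsto s_{-j}$.

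For the upper extreme we need the image $\umu$ of $\mu$ in the translation group of the Iwahori-Weyl group, and a subset $W(\umu)_{K,\fin}$ of its Weyl orbit, which is recalled in Section~\ref{s:crit}.

\begin{theorem}[{\cite[Thm.~1.4]{GHR}}]\label{C}
The equality $\dim X(\mu,b)_K=\langle\mu,2\rho\rangle$ holds if and only if $b$ is basic and $W(\umu)_{K,\fin}\ne\emptyset$. The set $W(\umu)_{K,\fin}$ then indexes the $\bJ_b(F)$-orbits of irreducible components of this dimension.

The equality implies that $b$ is basic, that $\bJ_b$ is quasi-split and that $\umu$ is minuscule for the \'echelonnage root system. For $K=\emptyset$ these three conditions are also sufficient.
\end{theorem}

\begin{theorem}[{\cite[Thm.~1.5]{GHR}}]\label{D}
For basic $b$, the scheme $X(\mu,b)_K$ is equi-dimensional of dimension $\langle\mu,2\rho\rangle$ if and only if $K=\emptyset$ and $(\tilde\bG,\mu_\ad)$ is one of
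\begin{enumerate}
\item $\big((D_{1/n}^\times)_\ad,\ \cw_1(\varphi_0)\big)$;
\item $\big(\PGL_2(D_{1/2}),\ \cw_2(\varphi_0)\big)$;
\item $\big(\PGL_n,\ \cw_1(\varphi_0)+\cw_{n-1}(\varphi_1)\big)$, where $\varphi_0$ and $\varphi_1$ differ on the maximal unramified subextension of $\tilde F/F$.
\end{enumerate}
\end{theorem}

Here $D_{1/n}$ is the central division algebra of invariant $1/n$ over $\tilde F$. The characterizations of the Drinfeld case in \cite[Cor.~1.6, Thm.~1.7]{GHR} are deduced there from Theorem~\ref{D}; we do not repeat that deduction.

Let us compare the proofs. Those in \cite{GHR} use the EKOR stratification with its closure relations, partial conjugation, and computations with reduced words in the various Dynkin types. They also use the theory and classification of fully Hodge-Newton decomposable pairs \cite{GHN1}, and Theorem~\ref{D} is obtained by testing the candidates from that list one at a time. He, Nie and Yu \cite{HNY} later extended Theorem~\ref{A} to all $b$, by means of the Hodge-Newton decomposition and the purity theorem. A related lower bound for the dimension is proved in \cite{GHN2} by Deligne-Lusztig reduction.

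We replace these tools by three arguments.
\begin{itemize}
\item A simple reflection is missing from at most one maximal element of $\Adm(\mu)$ (in one component of the diagram). With the pigeonhole principle, this yields the short admissible elements that we need, in all types at once (Section~\ref{s:supp}).
\item If a component of dimension $\langle\mu,2\rho\rangle$ lies generically in the Schubert cell of $y$, then the Lang map forces $y$ to be fixed by Frobenius. The descent set of $y$ then gives a rational special vertex. This leads to Theorem~\ref{C}.
\item Equi-dimensionality forces \emph{every} node of the diagram to belong to such a vertex, so the type is $\tilde A_{n-1}$ and $K=\emptyset$. It also allows at most $n$ basic translations in the Weyl orbit of $\umu$. Counting these produces the list in Theorem~\ref{D}.
\end{itemize}
The listed cases are then verified directly. Apart from the standard structure theory of reductive groups, buildings and Schubert varieties, we use only Lang's theorem and the known estimate \eqref{he}. The latter serves, as in \cite{GHR}, to exclude non-basic $b$ in Theorem~\ref{C}, and for nothing else.

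Several ideas are borrowed, although we prove what we use. From \cite{GHR} we take the plan of constructing curves in a fiber (\S5), the description of the unitary fibers by isotropic lines (\S7), and the link between Drinfeld's critical indices \cite{Dr} and special vertices (\S\S11--12). Our Lemma~\ref{vertex}(b) and Section~\ref{s:crit} are versions of that link. The one-element case of Lemma~\ref{pigeon} is due to He and Zhou \cite{HZ}. Proposition~\ref{lang} is an easy instance of a method going back to \cite{DL} and, in the affine setting, to \cite{GHKR1,GHKR2}. The decomposition in Proposition~\ref{Xv} follows \cite[Prop.~2.2.1]{GH}, and the height function on an isocrystal is familiar from \cite{dJO}.

The paper has three parts. Part~1 fixes notation and sets up the two tools, one combinatorial and one geometric. Part~2 proves Theorems~\ref{A} and~\ref{B}. Part~3 proves Theorems~\ref{C} and~\ref{D}.

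\smallskip
\noindent{\bf Notation:} $\breve F$ is the completed maximal unramified extension of $F$, with Frobenius $\sigma$, and $\bJ_b$ is the $\sigma$-centralizer of $b$. In mixed characteristic, varieties are perfect schemes \cite{BS,Zhu}. Signs are normalized as in \cite[\S2]{GHR}.

\part{Background}

\section{Preliminaries}

\subsection{The Iwahori-Weyl group}
For the facts in this subsection see \cite{Bo,HR,Ti}. Let $\CB$ be the building of $\bG_\ad$ over $\breve F$. Choose a $\sigma$-stable apartment $V$ containing a $\sigma$-stable alcove $\fa$, with Iwahori subgroup $I\subset\brG$. The Iwahori-Weyl group is
\[
\tW=X_*(T)_{\Gamma_0}\rtimes W_0=W_a\rtimes\Omega .
\]
Here $W_a$ is the affine Weyl group of the \'echelonnage root system $\Sigma$, with simple reflections $\tS$, and $\Omega$ is the stabilizer of $\fa$. The element $t^\lambda$ acts on $V$ as translation by $\lambda$. We call $\lambda$ minuscule if $|\langle\alpha,\lambda\rangle|\le1$ for all $\alpha\in\Sigma$. We use the same letter for an element of $\tW$ and for a lift to $\brG$.

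The diagram $\tS$ has connected components $\tS_i$, $i\in\BZ/d$, with $\sigma(\tS_i)=\tS_{i+1}$. Accordingly $\CB$, $V$ and $W_a$ are products, and a subscript $i$ denotes the $i$-th component. For $s\in\tS_i$ let $a_s$ be the simple affine root, $\alpha_s\in\Sigma$ its gradient, and $p_s$ the vertex of the simplex $\bar\fa_i$ at which $a_s\neq0$. There are positive integers $m_s$ with
\begin{equation}\label{marks}
\sum\nolimits_{s\in\tS_i}m_sa_s=1,
\end{equation}
and $p_s$ is special if and only if $m_s=1$. The support $\supp(w)$ of $w\in W_a$ is the set of letters in a reduced word for $w$. We have $s\notin\supp(w)$ if and only if $w$ fixes $p_s$.

For $Q\subset\tS$ put $W_Q=\langle Q\rangle$ and $P_Q=IW_QI$. A level is a $\sigma$-stable subset $K\subsetneq\tS$. For $p\in\bar\fa$ we write $W_p$ and $P_p$ for the groups attached to the set of simple reflections fixing $p$. The group $W_p$ is the stabilizer of $p$ in $W_a$. The closed alcove $\bar\fa$ is a strict fundamental domain for $W_a$ on $V$, and for $\brG_a:=P_{\tS}$ on $\CB$.

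\subsection{The admissible set and the twisted Frobenius}\label{ss:adm}
Let $\tau\in\Omega$ be defined by $t^{\umu}\in W_a\tau$. It represents the basic class in $B(\bG,\mu)$. Put
\[
X_K=X(\mu,\tau)_K,\qquad J=\bJ_\tau(F),\qquad r=\langle\mu,2\rho\rangle>0 .
\]
For $\lambda\in W_0\umu$ the element $w_\lambda=t^\lambda\tau^{-1}\in W_a$ has length $r$. By definition,
\[
\Adm(\mu)=A\tau,\qquad A=\{w\in W_a\mid w\le w_\lambda\text{ for some }\lambda\in W_0\umu\}.
\]
Let $\mu_i$ be the translation of $V_i$ induced by $\umu$. Then $W_0\umu=\prod_iW_0\mu_i$ and $A=\prod_iA_i$. If $\mu_i=0$, then $A_i=\{1\}$ and $\tau$ acts trivially on $V_i$. Since $r>0$, we may and do number the components so that $\mu_1\ne0$.

The twisted Frobenius $\theta=\tau\sigma$ acts on $\CB$, preserving $V$ and $\fa$. By conjugation it acts on $\brG$, $\tW$ and $\tS$. We have $J=\brG^\theta$ and $g^{-1}\tau\sigma(g)=L(g)\tau$, where
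\[
L(g)=g^{-1}\theta(g).
\]
A $\theta$-stable subset $Q\subsetneq\tS$ contains no component of $\tS$. So $W_Q$ is finite, and the barycenter of the face of $\fa$ of type $Q$ is fixed by $W_Q$ and by $\theta$.

\emph{Lang's theorem} \cite{La} says that on a connected algebraic group $H$ with Frobenius $\theta$, the map $L\colon H\to H$ is a finite Galois covering with group $H^\theta$. Passing to the limit, $L$ is surjective on every $\theta$-stable parahoric subgroup $P$ and on its pro-unipotent radical. In particular,
\begin{equation}\label{JP}
L(g)\in P\ \Longrightarrow\ g\in JP .
\end{equation}

\subsection{Groups of type $A$}\label{ss:A}
Suppose that $\tS_1$ has type $\tilde A_{n-1}$ and that $\mu_1$ is minuscule. Label the nodes $s_j$ and the vertices $p_j$ cyclically by $\BZ/n$, and let $\varrho$ be the rotation $j\mapsto j+1$. The vectors $\eps_j=p_j-p_{j-1}$ identify the translations of $V_1$ with $\mathbb R^n/\mathbb R(1,\dots,1)$, and $\cw_k=\eps_1+\dots+\eps_k$. Reversing the labeling exchanges $\cw_k$ and $\cw_{n-k}$. We identify $V_1$ with $V_i$ by $\sigma^{i-1}$ for $1\le i\le d$. If $\mu_i=\cw_k$ (up to $W_0$), then $\tau$ acts on $V_i$ as $\varrho^k$. Let $\gamma$ be the action of $\sigma^d$ on $V_1$ and $\tS_1$, and $\delta$ the action of $\theta^d$ on $\CB_1$.

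Let $E$ be the completed maximal unramified extension of $\tilde F$. By the tables in \cite[\S4]{Ti}, we have $\tilde\bG_E=\PGL_n$. (The only other adjoint group with such a Coxeter diagram is the ramified $\mathrm{PU}_3$. It has $\Omega=1$, hence no non-zero minuscule translation.) By the same tables, $\gamma$ determines $\tilde\bG$. Furthermore, $\mu_i$ is the sum of the dominant $\mu_\varphi$ over those $\varphi$ which extend the $i$-th embedding of the maximal unramified subextension of $\tilde F/F$. A fundamental coweight is not a sum of two non-zero dominant coweights. Hence the pairs $(\tilde\bG,\mu_\ad)$ of the introduction correspond to the following data.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
case & $\gamma$ & the non-zero $\mu_i$\\
\hline
Theorem \ref{A} & $1$ & $\cw_1$\\
Theorem \ref{B} & a reflection fixing a node, $n\ge3$ & $\cw_1$\\
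Theorem \ref{D}(1) & $\varrho^{-1}$ & $\cw_1$\\
Theorem \ref{D}(2) & $\varrho^{2}$, $n=4$ & $\cw_2$\\
Theorem \ref{D}(3) & $1$ & $\cw_1,\ \cw_{n-1}$\\
\hline
\end{tabular}
\end{center}

The alcoves of $\CB_1$ are the complete periodic chains of $O_E$-lattices in $N=E^n$. After replacing $N$ by its dual if necessary, $\fa_1$ is a chain $\cdots\subset\Lambda_j\subset\Lambda_{j+1}\subset\cdots$ in which $\Lambda_j$ represents $p_j$. We index every chain $M_\bullet$ so that $M_j$ has volume $j$ relative to $\Lambda_0$. Crossing a wall of type $s_j$ changes only $M_j$ and its multiples. A facet of type $K_1$ is a chain consisting of lattices $M_j$ with $s_j\notin K_1$.

The map $\delta$ is the Frobenius of an $\tilde F$-form of $\PGL_n$. If it rotates $\tS_1$, it is therefore induced by a Frobenius-linear bijection $\phi$ of $N$. Otherwise it is induced by the duality $M\mapsto M^\sharp=\{z\mid h(z,M)\subset O_E\}$ for a non-degenerate form $h$ which is linear in the first and Frobenius-linear in the second variable.

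\section{Supports of admissible elements}\label{s:supp}

\begin{lemma}\label{vertex}
Let $\lambda\in W_0\umu$.
\begin{itemize}
\item[(a)] For $s\in\tS$, we have $sw_\lambda<w_\lambda$ if and only if $\langle\alpha_s,\lambda\rangle<0$.
\item[(b)] A point $p\in\bar\fa_i$ is fixed by $w_\lambda$ if and only if $\lambda_i=p-\tau^{-1}p$. In this case $\lambda_i$ is minuscule. If moreover $\lambda_i\ne0$, then $p$ is a special vertex and is determined by $\lambda_i$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $sw_\lambda<w_\lambda$ if and only if $a_s<0$ on $w_\lambda\fa=\fa+\lambda$. Now use that $0<a_s<1$ on $\fa$ and that $\langle\alpha_s,\lambda\rangle\in\BZ$.

(b) The first claim holds because $w_\lambda p=\tau^{-1}p+\lambda_i$. The second holds because a root varies by at most $1$ on $\bar\fa_i$. If $\lambda_i\ne0$, then $\sum m_s\alpha_s=0$ shows that $\langle\alpha_s,\lambda_i\rangle\ge1$ for some $s\in\tS_i$. Then $a_s(p)\ge1$, and \eqref{marks} gives $m_s=1$ and $p=p_s$.
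\end{proof}

In the next two lemmas we fix $i$ with $\mu_i\ne0$ and work in the $i$-th component. The orbit $W_0\mu_i$ spans the translation space of $V_i$ and has sum zero.

\begin{lemma}\label{pigeon}
Every $Q\subsetneq\tS_i$ is the support of an element of $A_i$. In particular, $\tS_i\subset A_i$.
\end{lemma}

\begin{proof}
The orbit $W_0\mu_i$ has at least $\dim V_i+1=\#\tS_i>\#Q$ elements. By Lemma~\ref{vertex}(b), each $s\in Q$ is missing from $\supp(w_\lambda)$ for at most one $\lambda$ in this orbit. So some $w_\lambda$ involves all of $Q$. Take a subword containing each $s\in Q$ once and no other letter.
\end{proof}

\begin{lemma}\label{two}
Let $s,s'\in\tS_i$ with $ss'\notin A_i$. Then $s'=\tau s\tau^{-1}$, the diagram $\tS_i$ has type $\tilde A_{n-1}$, and $\mu_i$ is $\cw_1$ or $\cw_{n-1}$.
\end{lemma}

\begin{proof}
Clearly $s\ne s'$. There exists $\lambda\in W_0\mu_i$ with $\langle\alpha_s,\lambda\rangle<0$. For any such $\lambda$, some reduced word for $w_\lambda$ begins with $s$, so it cannot contain $s'$. By Lemma~\ref{vertex}(b),
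\[
\lambda=p_{s'}-\tau^{-1}p_{s'} .
\]
So $\lambda$ is unique and minuscule, and $p_{s'}$ is special. Also $a_s(\tau^{-1}p_{s'})=-\langle\alpha_s,\lambda\rangle>0$. Hence $\tau^{-1}p_{s'}=p_s$, which means $s'=\tau s\tau^{-1}$.

If $s$ and $s'$ commuted, Lemma~\ref{pigeon} would give $ss'\in A_i$. So they are adjacent special nodes. This forces type $\tilde A_{n-1}$, since every other affine diagram is a tree with at least three nodes whose special nodes are leaves. Finally, for $\mu_i=\cw_k$ there are $\binom{n-2}{k-1}$ elements $\lambda$ with $\langle\alpha_s,\lambda\rangle<0$. Hence $k=1$ or $k=n-1$.
\end{proof}

\begin{example}\label{ex}
Let $\mu_1=\cw_1$ in type $\tilde A_{n-1}$. By Lemma~\ref{vertex}, the element $w_{\eps_j}$ omits only $s_j$, and $s_{j-1}$ is its only left descent. As it has length $n-1$, it equals
\[
c_j=s_{j-1}s_{j-2}\cdots s_{j+1}.
\]
For $\cw_{n-1}$ the $w_\lambda$ are the inverses $c_j^{-1}$. Let $w\le c_a$ for some $a$. We note two facts.
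\begin{itemize}
\item[(i)] \emph{If $s_j\notin\supp(w)$, then $w\le c_j$.} Indeed, for $j\neq a$ the letters to the left of $s_j$ in $c_a$ commute with those to its right.
\item[(ii)] \emph{If two chains have relative position $\inv(M_\bullet,M'_\bullet)=w$, then $M_j\subset M'_{j+1}$ for all $j$.} Indeed, the gallery from $M_\bullet$ to $M'_\bullet$ changes each lattice at most once, and $M_j$ is still in the chain when $M_{j+1}$ is changed.
\end{itemize}
\end{example}

\section{The Lang map on a Schubert cell}\label{s:lang}

For $y\in\tW$ let $C_y=IyP_K/P_K$. Its dimension is the least length in $yW_K$, and $\overline{C_y}=\bigcup_{z\le y}C_z$. If $y$ is longest in $yW_K$, then $zP_K\in\overline{C_y}$ if and only if $z\le y$. For a $P_K$-stable closed subvariety $S\subset\brG/P_K$, consider the closed set
\[
X(S)=\{gP_K\mid g^{-1}\tau\sigma(g)P_K\in S\}.
\]

\begin{proposition}\label{lang}
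For all $y\in\tW$ we have
\[
\dim\big(X(S)\cap C_y\big)=\dim\big(yS\cap C_{\tau\sigma(y)}\big).
\]
In particular, $\dim X(S)\le\dim S$.
\end{proposition}

\begin{proof}
Let $H$ be the quotient of $I$ by a $\theta$-stable congruence subgroup acting trivially on both cells. The cells have equal dimension, so all fibers of the orbit maps
\[
f\colon H\to C_y,\ h\mapsto hyP_K,\qquad f'\colon H\to C_{\tau\sigma(y)},\ h\mapsto h\tau\sigma(y)P_K
\]
have the same dimension. The identity $(hy)^{-1}\tau\sigma(hy)=y^{-1}L(h)\tau\sigma(y)$ shows that $f^{-1}(X(S))=L^{-1}(f'^{-1}(yS))$. The claim follows, because $L$ is finite and surjective on $H$.
\end{proof}

For $\lambda\in W_0\umu$ let $S_\lambda$ be the closure of the orbit $P_Kt^\lambda P_K/P_K$. This orbit is the union of the cells $C_{ut^\lambda}=C_{t^{u(\lambda)}}$ with $u\in W_K$. Hence $S_\lambda$ is irreducible of dimension at most $r$, and
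\begin{equation}\label{union}
P_K\Adm(\mu)P_K/P_K=\bigcup\nolimits_\lambda S_\lambda,\qquad X_K=\bigcup\nolimits_\lambda X(S_\lambda).
\end{equation}

\begin{corollary}\label{curve}
Let $y\in W_a$ and $u\in\tS\setminus K$ with $yu<y$. If $y^{-1}\theta(y)$ and $y^{-1}\theta(yu)$ lie in $A$, then $\dim(X_K\cap C_y)>0$.
\end{corollary}

\begin{proof}
Put $z=\tau\sigma(y)$ and $u'=\sigma(u)\notin K$. The projective line $zP_{\{u'\}}P_K/P_K$ lies in $C_z\cup C_{zu'}\subset\overline{C_z}$ and meets the open subset $C_z$. Its translate by $y^{-1}$ lies in $C_{y^{-1}z}\cup C_{y^{-1}zu'}$. By assumption $y^{-1}z$ and $y^{-1}zu'$ belong to $\Adm(\mu)$. Apply Proposition~\ref{lang} to $S=\bigcup_\lambda S_\lambda$.
\end{proof}

\part{Minimal dimension}

\section{Change of parahoric}

\subsection{Statement of the result}
We treat Theorems~\ref{A} and~\ref{B} together by allowing $K'=\tS$.

\begin{theorem}\label{min}
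Let $K\subsetneq K'\subset\tS$ be $\sigma$-stable. The following are equivalent.
\begin{enumerate}
\item No fiber of $X_K\to\brG/P_{K'}$ has positive dimension.
\item The diagram $\tS_1$ has type $\tilde A_{n-1}$, we have $(\mu_1,\dots,\mu_d)=(\cw_1,0,\dots,0)$ for a suitable labeling, and one of the following holds:
\begin{itemize}
\item[(a)] $\gamma=1$;
\item[(b)] $\gamma\ne1$, and each $s\in K'_1\setminus K_1$ is fixed by $\gamma$ and has no neighbor in $K_1'$.
\end{itemize}
\end{enumerate}
\end{theorem}

In case (b), $n\ge3$ and $\gamma$ is a reflection which exchanges the two neighbors of $s$.

\begin{proof}[Proof of Theorems~\ref{A} and~\ref{B}, granting Theorem~\ref{min}]
For $K'=\tS$ the fibers are open and closed in $X_K$, so (1) says that $\dim X_K=0$, while (b) is impossible. For $K'\ne\tS$ the fibers are projective, so (1) says that they are finite, and (b) is the condition on $(K,K')$ in Theorem~\ref{B}. Now use the table in \S\ref{ss:A}.
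\end{proof}

\subsection{Proof of $(1)\Rightarrow(2)$}
For $y\in W_{K'}$ the cell $C_y$ lies in one fiber. So the hypotheses of Corollary~\ref{curve} must fail for all such $y$.

Let $s\in K_1'\setminus K_1$; this set is non-empty because $K$ and $K'$ are $\sigma$-stable. Let $e\in\{1,\dots,d\}$ be least with $\mu_{1+e}\ne0$. For $0\le a<e$ the maps $\theta^a$ and $\sigma^a$ agree on $\tS_1$. Take
\[
y=s\,\theta(s)\cdots\theta^{e-1}(s)\in W_{K'},\qquad u=\theta^{e-1}(s)\notin K .
\]
The letters of $y$ lie in different components, so $y^{-1}\theta(y)=s\theta^e(s)$ and $y^{-1}\theta(yu)=s$. As $s\in A$ by Lemma~\ref{pigeon}, we conclude that $s\theta^e(s)\notin A$.

If $e<d$, this contradicts $s\in A_1$ and $\theta^e(s)\in A_{1+e}$. So $e=d$, only $\mu_1$ is non-zero, and $\theta^d(s)=\tau\gamma(s)\tau^{-1}$. Lemma~\ref{two} now shows that the type is $\tilde A_{n-1}$, that we may take $\mu_1=\cw_1$, and that $\gamma(s)=s$.

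Suppose that $\gamma\ne1$ and that $s=s_j$ has a neighbor in $K_1'$. Then $n\ge3$, both neighbors lie in $K_1'$, and $\theta^d=\varrho\gamma$ exchanges $s_j$ and $s_{j+1}$. So the $\theta$-orbit $Q$ of $s$ is a proper subset of $\tS$ contained in $K'$. Take for $y$ the longest element of $W_Q$, and $u=\theta^{d-1}(s)$ as before. Then $y^{-1}\theta(y)=1$ and $y^{-1}\theta(yu)=s_{j+1}$ both lie in $A$, a contradiction.\qed

\subsection{Proof of $(2)\Rightarrow(1)$}\label{ss:conv}
We start with a remark valid for all $(\bG,\mu)$. Let $gP_K\in X_K$, with $g\in\omega\brG_a$ and $\omega\in\Omega$. Since $L(g)\in\brG_a$, we have $\theta(\omega)=\omega$ in $\Omega$, so $\omega$ has a lift in $J$ by \eqref{JP}. Thus, after translating by $J$, we may assume $g\in\brG_a$. Then $gP_K$ is the same as a facet $x=(x_1,\dots,x_d)$ of $\CB$ of type $K$, and $x$ and $\theta x$ are faces of two alcoves with relative position in $A$. In particular,
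\begin{equation}\label{central}
x_i=\theta x_{i-1}\quad\text{whenever }\mu_i=0 .
\end{equation}

Assume now (2). By \eqref{central}, $x$ is determined by $x_1$, and $\theta x_d=\delta x_1$. Let $M_\bullet$ and $M'_\bullet$ be the chains of $x_1$ and $\delta x_1$. Example~\ref{ex}(ii) gives
\begin{equation}\label{incl}
M_j\subset M'_{j+1}\quad\text{for all }j\text{ with }s_j\notin K_1 .
\end{equation}

\emph{Case} (a). Here $\delta$ acts on $\tS_1$ as $\varrho$, and we scale $\phi$ so that $\phi\Lambda_j=\Lambda_{j+1}$. Then \eqref{incl} says that $\phi^{-1}M_j\subset M_j$. Let $a$ be least with $M_j\subset\Lambda_a$, and pick $z\in M_j\setminus\Lambda_{a-1}$. The vectors $z,\phi^{-1}z,\dots,\phi^{1-n}z$ lie in $M_j$ and generate the successive quotients of $\Lambda_a\supset\dots\supset\Lambda_{a-n}$. Hence $M_j=\Lambda_a$, and $a=j$ by volume. So there is only one $x$.

\emph{Case} (b). Let $s\in K_1'\setminus K_1$, and label the nodes so that $s=s_0$. The lattices $M_{-1}$ and $M_1$ are constant on a fiber. It suffices to show that they leave finitely many choices for $M_0$. Since $\delta(s_j)=s_{1-j}$, we may scale $h$ so that $\Lambda_j^\sharp=\Lambda_{1-j}$. Then $M'_{j+1}=M_{-j}^\sharp$, and \eqref{incl} gives
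\[
h(M_j,M_{-j})\subset O_E\qquad(j=-1,0,1).
\]
Let $\varpi$ be a uniformizer of $E$. As $\varpi M_1\subset M_{-1}$, the form $\varpi h$ induces a form on the plane $M_1/M_{-1}$ over the residue field, and the line $M_0/M_{-1}$ is isotropic. This form is non-zero, because $M_1^\sharp$ has volume $0$ and so does not contain $M_1$. Its isotropic lines are the zeros in $\mathbb P^1$ of a non-zero polynomial $\sum h_{ab}z_az_b^q$, where $q$ is the cardinality of the residue field of $\tilde F$. There are at most $q+1$ of them.\qed

\part{Maximal dimension}

\section{Critical vertices}\label{s:crit}

Call a point $v\in\bar\fa$ \emph{critical} if it is fixed by $\theta$ and by $w_\lambda$ for some $\lambda\in W_0\umu$. By Lemma~\ref{vertex}(b) this $\lambda$ is unique: on $V$ it is given by
\[
\lambda_v=v-\tau^{-1}v=v-\sigma v .
\]
Let $\Crit_K$ be the set of critical points fixed by $W_K$.

\begin{lemma}\label{crit}
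\begin{itemize}
\item[(a)] If a critical point exists, then $\umu$ is minuscule. If $\umu$ is minuscule, the critical points are the $\theta$-fixed special vertices of $\fa$.
\item[(b)] A critical point $v$ is determined by any one non-zero component of $\lambda_v$.
\item[(c)] The alcove $\fa$ has a $\theta$-fixed special vertex if and only if $\bJ_\tau$ is quasi-split.
\end{itemize}
\end{lemma}

\begin{proof}
Let $v$ be critical. Since $\theta$ permutes the components of $v$ transitively, Lemma~\ref{vertex}(b) gives (b), and shows that $\umu$ is minuscule and $v$ is special. Conversely, let $\umu$ be minuscule and let $v$ be a $\theta$-fixed special vertex of $\fa$. As $v$ is special, the coset $W_v\tau$ contains a translation $t^\lambda$. Then $\lambda=v-\tau^{-1}v$ is minuscule and congruent to $\umu$ modulo the coroot lattice. Hence $\lambda\in W_0\umu$, and $v$ is critical. This proves (a).

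Part (c) is well known. A $\theta$-fixed special vertex of $\fa$ determines a $\theta$-stable Weyl chamber, hence a rational Borel subgroup of $\bJ_\tau$. Conversely, a rational maximal torus in a rational Borel subgroup gives a $\theta$-stable apartment with a $\theta$-stable system of simple roots. Pick a $\theta$-fixed point $p$ in it. The affine roots with simple gradient and with value in $[0,1)$ at $p$ are permuted by $\theta$, so their common zero is a $\theta$-fixed special vertex. Its unique $\brG_a$-conjugate in $\bar\fa$ is again $\theta$-fixed.
\end{proof}

By definition, $W(\umu)_{K,\fin}$ consists of those $\lambda\in W_0\umu$ for which $t^\lambda$ is shortest in $W_Kt^\lambda$ and $\supp(w_\lambda)$ lies in a $\theta$-stable subset $Q$ with $W_Q$ finite.

\begin{lemma}\label{fin}
The map $v\mapsto\lambda_v$ is a bijection from $\Crit_K$ to $W(\umu)_{K,\fin}$. For $v\in\Crit_K$, the variety $S_{\lambda_v}$ is the closure of the cell $C_{t^{\lambda_v}}$. These cells have dimension $r$ and are pairwise distinct.
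\end{lemma}

\begin{proof}
The condition on $\supp(w_\lambda)$ says that $w_\lambda$ and $\theta$ have a common fixed point in $\bar\fa$, that is, $\lambda=\lambda_v$ for a critical $v$. This $v$ is unique by Lemma~\ref{crit}(b). By Lemma~\ref{vertex}(a), the other condition says that the numbers
\[
\langle\alpha_s,\lambda_v\rangle=a_s(v)-a_s(\sigma v)=a_s(v)-a_{\sigma^{-1}(s)}(v)\qquad(s\in K)
\]
are non-negative. Their sum is zero, so this means that they all vanish. They do vanish if $W_K$ fixes $v$. Conversely, suppose that they vanish. Then $a_s(v)$ is constant on each $\sigma$-orbit in $K$. For $s\in K_1$, the function $a_s$ takes the same value at the distinct vertices $v_1$ and $(\sigma v)_1$, so this value is $0$. Hence $W_K$ fixes $v$.

Finally, the vanishing shows that $t^{\lambda_v}$ commutes with $W_K$. So it is also shortest in $t^{\lambda_v}W_K$, and its $P_K$-orbit is a single cell. The remaining claims follow.
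\end{proof}

\section{Maximal dimension}

\begin{proposition}\label{top}
If $\dim X(S_\lambda)=r$, then $\lambda=\lambda_v$ for some $v\in\Crit_K$.
\end{proposition}

\begin{proof}
By Proposition~\ref{lang} there is $y\in\tW$ with $\dim(yS_\lambda\cap C_{\tau\sigma(y)})=r$. We may take $y$ longest in $yW_K$; then $\tau\sigma(y)=\theta(y)\tau$ is longest in its coset too. As $S_\lambda$ is irreducible of dimension at most $r$, we get
\[
yS_\lambda\subset\overline{C_{\theta(y)\tau}} .
\]
For $w\le w_\lambda$ the point $w\tau P_K$ lies in $S_\lambda$. Therefore
\[
yw\le\theta(y)\quad\text{for all }w\le w_\lambda .
\]
Taking $w=1$ and comparing lengths, we find $\theta(y)=y$. Taking $w=s\in\supp(w_\lambda)$, we then find $ys<y$. So the descent set $Q=\{s\in\tS\mid ys<y\}$ is $\theta$-stable and contains $\supp(w_\lambda)$ and $K$. Like every descent set, it generates a finite group. The barycenter $v$ of the face of type $Q$ is fixed by $\theta$, $w_\lambda$ and $W_K$.
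\end{proof}

\begin{proposition}\label{Xv}
Let $v\in\Crit_K$ and $Y_v=X(S_{\lambda_v})$. Then $L(g)\in P_v$ for all $gP_K\in Y_v$. The scheme $Y_v$ is equi-dimensional of dimension $r$, and $J$ acts transitively on its irreducible components.
\end{proposition}

\begin{proof}
The $\theta$-stable parahoric $P_v$ contains $w_{\lambda_v}$, $P_K$ and $\theta(P_K)=\tau P_K\tau^{-1}$. Hence $S_{\lambda_v}\subset P_v\tau/P_K$, which is the first claim. By \eqref{JP}, $Y_v$ is the disjoint union of the translates $jY$, for $j$ in the discrete set $J/(J\cap P_v)$, of $Y=Y_v\cap P_v/P_K$.

Let $H$ be the reductive quotient of $P_v$. The orbit maps $H\to P_v/P_K$ and $H\to P_v\tau/P_K$ are quotients by parabolic subgroups of the same dimension $m$. Let $Z$ be the preimage of $S_{\lambda_v}$ under the second map. It is irreducible, of dimension $r+m$ by Lemma~\ref{fin}. The preimage of $Y$ under the first map is $L^{-1}(Z)$. By Lang's theorem, its components have dimension $r+m$ and are permuted transitively by $H^\theta$, which is the image of $J\cap P_v$.
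\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $\nu_b$ be the dominant Newton point of $b$. The dimension formula \cite[Thm.~2.23]{He} gives
\begin{equation}\label{he}
\dim X(\mu,b)_K\le\dim\big(P_K\Adm(\mu)P_K/P_K\big)-\langle\nu_b,2\rho\rangle .
\end{equation}
By \eqref{union}, the right side is less than $r$ unless $b$ is basic. So let $b=\tau$.

By \eqref{union} and Propositions~\ref{lang}, \ref{top} and~\ref{Xv}, we have $\dim X_K\le r$, and the $r$-dimensional components of $X_K$ are the components of the $Y_v$ with $v\in\Crit_K$. Each $v$ contributes one $J$-orbit. For $v\ne v'$ these orbits differ, because $Y_v\cap Y_{v'}=X(S_{\lambda_v}\cap S_{\lambda_{v'}})$ has dimension less than $r$ by Lemma~\ref{fin} and Proposition~\ref{lang}. The first half of the theorem now follows from Lemma~\ref{fin}, and the second half from Lemma~\ref{crit}.
\end{proof}

\section{Maximal equi-dimension}

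We turn to Theorem~\ref{D}. By the previous section, $X_K$ is equi-dimensional of dimension $r$ if and only if
\begin{equation}\label{cover}
X_K=\bigcup\nolimits_{v\in\Crit_K}Y_v .
\end{equation}
In \S\S\ref{ss:red} and \ref{ss:count} we assume \eqref{cover}. Then $\Crit_K\ne\emptyset$, so $\umu$ is minuscule.

\subsection{Reduction to type $A$ and Iwahori level}\label{ss:red}

\begin{lemma}\label{test}
Let $w\in A$. If $w\theta$ has a fixed point in $V$, then $w$ fixes some $v\in\Crit_K$.
\end{lemma}

\begin{proof}
Write the fixed point as $y^{-1}p$ with $y\in W_a$ and $p\in\bar\fa$. The element $w'=yw\theta(y)^{-1}\in W_a$ maps $\theta p\in\bar\fa$ to $p$. Hence $\theta p=p$ and $w'\in W_p$. By Lang's theorem in $P_p$ we have $w'=L(h)$ for some $h$, and so $w=L(hy)$. Thus $hyP_K\in X_K$. By \eqref{cover} and Proposition~\ref{Xv}, $w\in P_v$ for some $v\in\Crit_K$.
\end{proof}

Let $Q$ be the set of $s\in\tS_1$ such that $p_s$ is the first component of an element of $\Crit_K$. Suppose that $Q\neq\tS_1$. By Lemma~\ref{pigeon}, some $w\in A$ has support $Q$. As $\theta^d$ fixes $Q$ pointwise, $Q$ lies in a proper $\theta$-stable subset of $\tS$, so $w\theta$ has a fixed point. But $w$ moves $p_s$ for every $s\in Q$, which contradicts Lemma~\ref{test}.

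So $Q=\tS_1$. Every vertex of $\fa_1$ is therefore special, fixed by $W_K$ and fixed by $\theta^d$. In other words, \emph{the type is $\tilde A_{n-1}$, the level is $K=\emptyset$, and $\theta^d$ acts trivially on $V$.} There are exactly $n$ critical points.

\subsection{Counting translations}\label{ss:count}
Write $\mu_i=\cw_{k_i}$ with $0\le k_i<n$ and $\cw_0=0$, and put $k=\sum k_i$. Take the barycenter of $\fa_1$ as the origin of $V_1$. With the identifications of \S\ref{ss:A},
\[
\sigma(z_1,\dots,z_d)=(\gamma z_d,z_1,\dots,z_{d-1}),\qquad\tau=(\varrho^{k_1},\dots,\varrho^{k_d}).
\]
So $\theta^d=1$ on $V$ means $\gamma=\varrho^{-k}$. The map $w_\lambda\theta=t^\lambda\sigma$ has a fixed point if and only if $\lambda$ belongs to
\[
B=\{\lambda\in W_0\umu\mid\lambda_1+\dots+\lambda_d\in(1-\gamma)V_1\}.
\]
By Lemma~\ref{test}, $B$ is exactly the set of the $\lambda_v$. With Lemma~\ref{crit}(b) we obtain:
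\begin{equation}\label{rigid}
\text{$\#B=n$, and an element of $B$ is determined by any one of its non-zero components.}
\end{equation}

\emph{Suppose that only $\mu_1$ is non-zero.} Let $f=\gcd(k,n)$ and $m=n/f\ge2$. The elements of $B$ correspond to the $k$-element subsets of $\BZ/n$ which meet each of the $f$ orbits of $\gamma$ in $k/f$ elements. Hence
\[
mf=\#B=\binom{m}{k/f}^{f}\ge m^f .
\]
So either $f=1$ and $k\in\{1,n-1\}$, or $m=f=k=2$. Up to reversing the labeling, these are cases (1) and (2).

\emph{Suppose that at least two $\mu_i$ are non-zero.} Let $\lambda=\lambda_v\in B$. Replacing $\lambda_1$ by $\gamma\lambda_1$ gives an element of $B$ with the same other components, so $\gamma\lambda_1=\lambda_1$ by \eqref{rigid}. Since $\lambda_1=v_1-\varrho^{-k_1}v_1$ determines the vertex $v_1$, the rotation $\gamma$ fixes $v_1$. Hence $\gamma=1$.

Now $B$ is defined by $\sum\lambda_i=0$, so it is stable under the diagonal action of the symmetric group $\mathfrak S_n$. This gives $\binom n{k_1}\le n$, so $\lambda_1=\pm\eps_j$ for some $j$. By \eqref{rigid}, the stabilizer of $j$ fixes all the $\lambda_i$. Hence every non-zero $\lambda_i$ is $\pm\eps_j$. As their sum is zero, two of them are opposite. Replacing $j$ by $j+1$ in just these two gives another element of $B$. By \eqref{rigid} there can be no third non-zero component. This is case (3).

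\subsection{The three cases}
Conversely, let $K=\emptyset$ and suppose that we are in case (1), (2) or (3). Then $\gamma=\varrho^{-k}$, so $\theta^d$ acts trivially on $\tS$. We now identify the $\tS_i$ with one another by $\theta$. This changes the earlier labels only by rotations, which preserve the sets $A_i$. By Lemma~\ref{crit}(a), the critical points are the $n$ vertices $(p_j,\dots,p_j)$.

As in \S\ref{ss:conv}, a point of $X_\emptyset$ is, up to $J$, an alcove $x$ with $w=\inv(x,\theta x)\in A$. To prove \eqref{cover} we must show that $w\le w_{\lambda_v}$ for some critical $v$.

\emph{Case} (1). The orbit $W_0\umu$ has $n$ elements, so each of them is a $\lambda_v$.

\emph{Case} (2). By \eqref{central}, $w=\inv(x_1,\delta x_1)$. Lemma~\ref{vertex} gives the supports and left descents of the six elements $w_\lambda$, which have length $4$. The four $w_{\lambda_v}$ are the elements $s_js_{j-1}s_{j+1}s_j$. The other two, for $\lambda=\pm(\eps_1+\eps_3)$, are $s_0s_2s_1s_3$ and $s_1s_3s_0s_2$. Every proper subword of these two lies below one of the first four.

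It remains to exclude $w=w_\lambda$ with $\lambda=\pm(\eps_1+\eps_3)$. This $\lambda$ is fixed by $\tau$, so $w^m=t^{m\lambda}\tau^{-m}$ has length $4m$ for all $m\ge1$. As $\delta$ preserves types, the gallery distance from $x_1$ to $\delta^mx_1$ would be $4m$. But $\delta$ fixes $\fa_1$, so its orbits are bounded.

\emph{Case} (3). Say $\mu_1=\cw_1$ and $\mu_i=\cw_{n-1}$ with $i\ne1$. By \eqref{central},
\[
\inv(x_1,\theta x_d)=w_1,\qquad\inv(\delta x_1,\theta x_d)=w_i^{-1},
\]
and Example~\ref{ex} applies to both elements. Let $M_\bullet$ and $M'_\bullet$ be the chains of $x_1$ and $\theta x_d$, and scale $\phi$ so that $\phi\Lambda_j=\Lambda_j$. By Example~\ref{ex}(ii),
\[
M_{j-1}+\phi M_{j-1}\subset M'_j\quad\text{for all }j.
\]
It suffices to find $j$ with $M_j=M'_j=\phi M_j$. Indeed, $w_1$ and $w_i$ then omit $s_j$, so $w_1\le c_j$ and $w_i\le c_j^{-1}$ by Example~\ref{ex}(i). This says that $w\le w_{\lambda_v}$ for $v=(p_j,\dots,p_j)$. Note that the three lattices have the same volume, so inclusions between them are equalities.

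For $0\ne z\in N$ define the height $|z|=\min\{j\mid z\in M_j\}$. If $|\phi z|\le|z|$ for all $z$, then $\phi M_j=M_j$ for all $j$, and any $j$ with $s_j\notin\supp(w_1)$ will do. Otherwise, since the $\phi$-orbits are bounded, there is $z$ with
\[
|z|<|\phi z|\quad\text{and}\quad|\phi^2z|\le|\phi z| .
\]
Put $j=|\phi z|$. Then
\[
M_j=M_{j-1}+O_E\,\phi z\subset M_{j-1}+\phi M_{j-1}\subset M'_j .
\]
So $M_j=M'_j$, and this lattice contains $\phi M_{j-1}$. Therefore $\phi M_j=\phi M_{j-1}+O_E\,\phi^2z\subset M_j$. This completes the proof of Theorem~\ref{D}.\qed

\begin{thebibliography}{GHKR10}

\bibitem[BS17]{BS} B.~Bhatt, P.~Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. \textbf{209} (2017), 329--423.

\bibitem[Bo81]{Bo} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Ch.~4, 5, 6, Masson, 1981.

\bibitem[DL76]{DL} P.~Deligne, G.~Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. \textbf{103} (1976), 103--161.

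\bibitem[Dr76]{Dr} V.~Drinfeld, \emph{Coverings of $p$-adic symmetric domains}, Funkcional. Anal. i Prilozen. \textbf{10} (1976), no.~2, 29--40.

\bibitem[GHKR06]{GHKR1} U.~G\"ortz, T.~Haines, R.~Kottwitz, D.~Reuman, \emph{Dimensions of some affine Deligne-Lusztig varieties}, Ann. Sci. \'Ecole Norm. Sup. \textbf{39} (2006), 467--511.

\bibitem[GHKR10]{GHKR2} U.~G\"ortz, T.~Haines, R.~Kottwitz, D.~Reuman, \emph{Affine Deligne-Lusztig varieties in affine flag varieties}, Compos. Math. \textbf{146} (2010), 1339--1382.

\bibitem[GH15]{GH} U.~G\"ortz, X.~He, \emph{Basic loci of Coxeter type in Shimura varieties}, Cambridge J. Math. \textbf{3} (2015), 323--353.

\bibitem[GHN19]{GHN1} U.~G\"ortz, X.~He, S.~Nie, \emph{Fully Hodge-Newton decomposable Shimura varieties}, Peking Math. J. \textbf{2} (2019), 99--154.

\bibitem[GHN20]{GHN2} U.~G\"ortz, X.~He, S.~Nie, \emph{Basic loci of Coxeter type with arbitrary parahoric level}, arXiv:2006.08838.

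\bibitem[GHR]{GHR} U.~G\"ortz, X.~He, M.~Rapoport, \emph{Extremal cases of Rapoport-Zink spaces}, J. Inst. Math. Jussieu \textbf{21} (2022); numbering as in arXiv:1909.00423.

\bibitem[HR08]{HR} T.~Haines, M.~Rapoport, \emph{On parahoric subgroups}, appendix to G.~Pappas, M.~Rapoport, \emph{Twisted loop groups and their affine flag varieties}, Adv. Math. \textbf{219} (2008), 118--198.

\bibitem[He16]{He} X.~He, \emph{Hecke algebras and $p$-adic groups}, Current Developments in Mathematics 2015, Int. Press, 2016, 73--135.

\bibitem[HNY24]{HNY} X.~He, S.~Nie, Q.~Yu, \emph{Zero-dimensional affine Deligne-Lusztig varieties}, arXiv:2402.15310.

\bibitem[HZ]{HZ} X.~He, R.~Zhou, \emph{On the connected components of affine Deligne-Lusztig varieties}, arXiv:1610.06879.

\bibitem[dJO00]{dJO} A.~J.~de Jong, F.~Oort, \emph{Purity of the stratification by Newton polygons}, J. Amer. Math. Soc. \textbf{13} (2000), 209--241.

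\bibitem[La56]{La} S.~Lang, \emph{Algebraic groups over finite fields}, Amer. J. Math. \textbf{78} (1956), 555--563.

\bibitem[Ti79]{Ti} J.~Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. \textbf{33}, part 1 (1979), 29--69.

\bibitem[Zh17]{Zhu} X.~Zhu, \emph{Affine Grassmannians and the geometric Satake in mixed characteristic}, Ann. of Math. \textbf{185} (2017), 403--492.

\end{thebibliography}
\end{document}
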